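\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exam}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title[Metric triviality and equimultiplicity]{Metric triviality and equimultiplicity of families of complex analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz geometry, Multiplicity, Intersection cohomology}

\subjclass{32S15, 51F30, 14B05, 32S60}

\begin{abstract}
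We ask whether multiplicity is constant in an outer bi-Lipschitz trivial family of complex analytic germs. We prove that it is, in any dimension and codimension, if each irreducible component of the projectivized tangent cone of the general fibre has either no torsion in its intersection cohomology, or no rational intersection cohomology in odd degrees. Quasisymmetric triviality is sufficient. The proof compares the two ends of an algebraic set which is metrically a cone. Hodge theory shows that certain determinants, one of which is the degree, can only grow from the vertex to infinity, while integral cohomology controls their product.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the metric form of Zariski's multiplicity question for families: is an outer bi-Lipschitz trivial family of complex analytic germs equimultiple?

Zariski \cite{Z} asked whether the embedded topological type of a hypersurface germ determines its multiplicity. A counterexample has recently been announced in \cite{O}. The question remains natural for bi-Lipschitz homeomorphisms. Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{FFS} proved that they preserve the multiplicity of surfaces, and Sampaio \cite{S4} proved the ambient version for hypersurfaces in $\C^4$. On the other hand, Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} found bi-Lipschitz equivalent three-dimensional cones of different multiplicities.

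Families are expected to be more rigid than pairs of germs. Whitney equisingular families are equimultiple by Hironaka \cite{H}, and so are $\mu$-constant families of isolated hypersurface singularities, by Fern\'andez de Bobadilla and Pe\l ka \cite{FP}. Comte \cite{Co} showed that a bi-Lipschitz homeomorphism with constants close enough to $1$ preserves multiplicity. This applies to the flows of Lipschitz vector fields. The constants of a general bi-Lipschitz trivialization need not tend to $1$, and in view of \cite{BFSV} one cannot argue by comparing two fibres.

We give a positive answer under a cohomological hypothesis. Call a projective variety \emph{admissible} if its integral intersection cohomology has no torsion, or if its rational intersection cohomology vanishes in odd degrees. Theorem \ref{Thm:main} says that a bi-Lipschitz trivial family, or more generally a uniformly quasisymmetrically trivial one, is equimultiple when the components of the projectivized tangent cone of its general fibre are admissible. There is no restriction on the dimension, the codimension, or the dimension of the singular locus, and the cones of \cite{BFSV} are covered. The question is not settled in full. What remains is the case of a component that has both torsion and odd rational intersection cohomology.

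Section \ref{Sec:basic} contains the definitions and the known results that we use. It introduces quasicones, the quasisymmetric images of complex cones. They appear as rescaled limits of the fibres of a trivial family. The rescaling argument is the one used by Sampaio \cite{S} to compare tangent cones.

In Section \ref{Sec:regular} we show that a degeneration whose special fibre is approximated by homeomorphisms has no vanishing cycles in integral intersection cohomology (Proposition \ref{Prop:regular}).

In Section \ref{Sec:det} we attach to each of the two ends of an algebraic quasicone a sequence of positive numbers, the Lefschetz determinants. The first of them is the multiplicity at one end and the degree at the other. Proposition \ref{Prop:product} computes their products over even and over odd indices. Proposition \ref{Prop:monotone} shows that each determinant is at least as large at infinity as at the vertex. The use of the integral Gysin sequence to detect the degree of a cone goes back to Prill \cite{P}, see also \cite{FFS}.

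In Section \ref{Sec:main} we deduce that an algebraic quasicone with admissible tangent cone is a cone (Theorem \ref{Thm:cone}), and we prove the Main Theorem. For sets bi-Lipschitz equivalent to $\C^m$, the first statement is due to Fernandes and Sampaio \cite{FS}. Section \ref{Sec:examples} gives examples and an application.

\section{Trivial families: basic definitions and results}\label{Sec:basic}

All sets carry the Euclidean (outer) metric, and dimensions are complex unless stated otherwise. We write $B_r$ for the open ball of radius $r$ about $0\in\C^n$, and $D$ for a small disc about $0\in\C$. A \emph{cone} is a homogeneous algebraic subset of $\C^n$ of pure dimension $m\ge1$. We put $k=m-1$. The tangent cone of a set $X$ at the origin is denoted by $C_0(X)$, and the projectivization of a cone $C$ by $\PP C$.

\subsection{Metric triviality}

\begin{Def}
A \emph{family of germs} is an analytic set $X\subset D\times B_1$ of pure dimension $m+1$, containing $D\times\{0\}$, such that all fibres $X_t$ have pure dimension $m$ and the divisor of $t$ on $X$ is generically reduced. It is \emph{equimultiple} if $\mult_0X_t=\mult_0X_0$ for all small $t$.
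\end{Def}

\begin{Def}
Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f\colon A\to B$ is \emph{$\eta$-quasisymmetric} if
$$|f(x)-f(y)|\le\eta\left(\frac{|x-y|}{|x-z|}\right)|f(x)-f(z)|\qquad\text{for all }x,y,z\in A,\ x\ne z.$$
Its inverse is then $\eta'$-quasisymmetric, where $\eta'(s)=1/\eta^{-1}(1/s)$ (see \cite{TV}).
\end{Def}

\begin{Def}\label{Def:trivial}
A family of germs is \emph{uniformly trivial} if there are $\eta$, a number $\delta>0$ and a compact neighborhood $N$ of $0$ in $X_0$ with the following property. For each small $t$ there is an $\eta$-quasisymmetric homeomorphism $f_t$ of $N$ onto a subset of $X_t$ containing $X_t\cap B_\delta$, such that $f_t(0)=0$.
\end{Def}

\begin{Rem}
An $L$-bi-Lipschitz map is quasisymmetric with $\eta(s)=L^2s$. Thus a family is uniformly trivial if it is \emph{bi-Lipschitz trivial}, that is, if there is a germ of a bi-Lipschitz homeomorphism $D\times X_0\to X$ over $D$ which preserves $D\times\{0\}$. Definition \ref{Def:trivial} does not require $f_t$ to depend continuously on $t$, to be subanalytic, or to extend to the ambient space.
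\end{Rem}

\subsection{Quasicones}

Closed sets $B_j\subset\C^n$ \emph{converge} to a closed set $B$ if their distance functions converge locally uniformly to that of $B$.

\begin{Def}
The convergence $B_j\to B$ is \emph{regular} if there are homeomorphisms $h_j\colon B\to B_j$ such that $|h_j(x)-x|\to0$ and $|h_j^{-1}(y)-y|\to0$ uniformly on bounded sets.
\end{Def}

\begin{Def}
A closed set $Y\subset\C^n$ is an \emph{$\eta$-quasicone}, or just a \emph{quasicone}, if there are a cone $C$ and an $\eta$-quasisymmetric homeomorphism $C\to Y$ fixing the origin.
\end{Def}

\begin{Lem}\label{Lem:compact}
Let $A_j\to A$ and $B_j\to B$ be closed sets, and let $f_j\colon A_j\to B_j$ be $\eta$-quasisymmetric homeomorphisms with $f_j(0)=0$. Suppose that $|a_j|=|f_j(a_j)|=1$ for some $a_j\in A_j$. Then a subsequence converges to an $\eta$-quasisymmetric homeomorphism $f\colon A\to B$ with $f(0)=0$.
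\end{Lem}

\begin{proof}
We have $|f_j(x)|\le\eta(|x|)$. One of the points $0$, $a_j$ is at distance at least $1/2$ from $x$, hence
$$|f_j(x)-f_j(y)|\le\eta(2|x-y|)\,(\eta(|x|)+1).$$
The inverse maps satisfy the same estimates with $\eta'$. Therefore any limit of a subsequence of the graphs is the graph of a homeomorphism $A\to B$. The defining inequality passes to the limit.
\end{proof}

\begin{Cor}\label{Cor:regular}
If $\eta$-quasisymmetric images $B_j$ of a fixed cone $C$, under maps fixing the origin, converge to $B$, then a subsequence converges regularly.
\end{Cor}

\begin{proof}
Each $B_j$ is connected and unbounded, so it has a point of norm $1$. After composing $f_j\colon C\to B_j$ with a dilation of $C$, Lemma \ref{Lem:compact} applies. Take $h_j=f_j\circ f^{-1}$.
\end{proof}

\begin{Rem}\label{Rem:components}
A homeomorphism $f\colon A\to B$ of analytic sets of pure dimension $m$ maps irreducible components to irreducible components. Indeed, $A_{\rm reg}\cap f^{-1}(B_{\rm reg})$ is obtained from each of the manifolds $A_{\rm reg}$ and $f^{-1}(B_{\rm reg})$ by removing a closed set of topological dimension at most $2m-2$, and this does not disconnect any component. In particular, the irreducible components of an algebraic quasicone of pure dimension are quasicones.
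\end{Rem}

\subsection{Density and tangent cones}\label{Sub:density}

We use the following classical facts from \cite[\S\S15--17]{Ch}. For an effective analytic $m$-cycle $Z$, let $\Theta(Z,r)$ be the volume of $Z$ in $B_r$ divided by the volume of a ball of radius $r$ in $\C^m$. This function of $r$ is continuous and non-decreasing, and it tends to the integer $\mult_0Z$ as $r\to0$. A cycle in $\C^n$ with bounded $\Theta$ is algebraic, and then $\Theta(Z,r)\to\deg Z$ as $r\to\infty$. The function is constant exactly when the support of $Z$ is a cone. Finally, a sequence of effective cycles with locally bounded volumes has a convergent subsequence, and along it both the supports and the values of $\Theta$ converge.

\begin{Lem}\label{Lem:tangent}
Let $Z_j\to Z$ be effective $m$-cycles near the origin, all of multiplicity $\nu\ge1$ at the origin. Then the tangent cones of their supports converge: $C_0(Z_j)\to C_0(Z)$.
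\end{Lem}

\begin{proof}
Choose linear coordinates $(z,w)\in\C^m\times\C^{n-m}$ such that $\{z=0\}$ meets $C_0(Z)$ only at $0$. In a suitable polydisc, $Z$ is a $\nu$-sheeted branched cover of the $z$-polydisc, and so is $Z_j$ for large $j$. Let $w_{j,1}(z),\dots,w_{j,\nu}(z)$ be the points of $Z_j$ over $z$, repeated according to multiplicity. The number of sheets equals $\mult_0Z_j$, so $w_{j,i}(z)=O(|z|)$ (see \cite[\S11]{Ch}).

For a linear form $\lambda$ on $\C^{n-m}$, the holomorphic function $F_j=\prod_i\lambda(w-w_{j,i}(z))$ has homogeneous part of degree $\nu$ equal to $\prod_i\lambda(w-v_{j,i}(z))$. Here the unordered tuple $(v_{j,i}(z))_i$ is the limit of $(w_{j,i}(sz)/s)_i$ as $s\to0$, and it is the fibre of $C_0(Z_j)$ over $z$. The functions $F_j$ converge to the corresponding function for $Z$, hence so do their homogeneous parts. As this holds for every $\lambda$, the tuples converge, locally uniformly in $z$, to the fibres of $C_0(Z)$.
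\end{proof}

\subsection{Intersection cohomology}\label{Sub:IH}

Let $V$ be an analytic space of pure dimension $d$. We denote by $\I_V$ Deligne's intersection complex of middle perversity with \emph{integer} coefficients, normalized to be $\Z$ in degree $0$ on $V_{\rm reg}$. We write $IH^j(V)=H^j(V,\I_V)$, and a subscript $\Q$ denotes the tensor product with $\Q$. We need the following results.

\smallskip
\noindent(I1) (\cite{GM}, \cite[Ch.~V]{Bo}.) The complex $\I_V$ is invariant under homeomorphisms. It is the only bounded constructible complex, in non-negative degrees, which equals $\Z$ outside a nowhere dense analytic subset and whose stalks and costalks satisfy
\begin{align*}
\dim\{x: H^j(i_x^*\I_V)\ne0\}&<d-j &&(j>0),\\
\dim\{x: H^j(i_x^!\I_V)\ne0\}&<j-d &&(j<2d).
\end{align*}
An endomorphism of $\I_V$ is determined by its restriction to the complement of a nowhere dense analytic subset. Over $\Q$, the same is true of the duality morphism which defines the intersection pairing. For compact $V$ we write this pairing as $\int_Vx\cdot y$.

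\smallskip
\noindent(I2) (\cite{BBD}, \cite{Sa1}.) Let $V$ be projective, and let $\omega$ be a rational ample class. Then $IH^j(V)_\Q$ has a pure Hodge structure, and $\omega^{d-j}\colon IH^j(V)_\Q\to IH^{2d-j}(V)_\Q$ is an isomorphism for $j\le d$. A class $x$ of degree $j\le d$ is \emph{primitive} if $\omega^{d+1-j}x=0$. On real primitive classes, the form $\epsilon_j\int_Vx\cdot\omega^{d-j}Wy$ is symmetric and positive definite. Here $W$ is the Weil operator, and the sign $\epsilon_j$ depends only on $j$.

\smallskip
\noindent(I3) (\cite[Ch.~5, 6]{Sch}.) Let $s$ be a holomorphic function on $V\subset\C^N$, let $F$ be a constructible complex of abelian groups, and let $\psi F$ and $\phi F$ be its nearby and vanishing cycles. The stalk of $\psi F$ at $x$ is the cohomology of the open Milnor fibre $\{s=c,\ |y-x|<\varepsilon\}$, $0<|c|\ll\varepsilon\ll1$, with coefficients in $F$. The costalk is the cohomology with compact supports. The natural maps between these groups for two small values of $\varepsilon$ are isomorphisms once $c$ is small enough. The functors $\psi[-1]$ and $\phi[-1]$ are exact for the standard perverse $t$-structure. The monodromy $T$ of $\psi F$ satisfies $T-1=\mathrm{var}\circ\mathrm{can}$, where $\mathrm{can}\colon\psi F\to\phi F$ and $\mathrm{var}\colon\phi F\to\psi F$.

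\begin{Def}\label{Def:admissible}
An irreducible projective variety $E$ is \emph{admissible} if either $IH^*(E)$ is torsion free, or $IH^j(E)_\Q=0$ for all odd $j$.
\end{Def}

\section{Regular degenerations}\label{Sec:regular}

Let $i\colon E\to V$ be the inclusion of the support of an effective Cartier divisor. The divisor has a class in $H^2(V,V\setminus E;\Z)$, and multiplication by this class defines the \emph{Thom morphism} $i^*\I_V\to i^!\I_V[2]$.

\begin{Def}
The divisor is \emph{clean} if it is generically reduced, $i^*\I_V\cong\I_E$, and the Thom morphism is an isomorphism.
\end{Def}

\begin{Prop}\label{Prop:regular}
Let $\X\subset D\times\C^n$ be an analytic set of pure dimension $m+1$ with fibres $\X_s$ of pure dimension $m$. Suppose that $\X_{s_j}\to\X_0$ regularly for some sequence of nonzero numbers $s_j\to0$. Then $\phi\I_\X=0$, and the divisor of $s$ on $\X$ is clean.
\end{Prop}

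\begin{proof}
We first identify $\psi\I_\X$. Let $x\in\X_0$. Near $x$, the fibre $\X_s$ is transversal to a Whitney stratification of $\X$ for small $s\ne0$, so that $\I_\X$ restricts to $\I_{\X_s}$. Choose small numbers $\varepsilon_1<\varepsilon_2<\varepsilon_3<\varepsilon_4$, and let $U_s(\varepsilon)$ be the open ball of radius $\varepsilon$ about $x$, intersected with $\X_s$. For large $j$, regularity gives open inclusions
$$U_{s_j}(\varepsilon_1)\subset h_j(U_0(\varepsilon_2))\subset U_{s_j}(\varepsilon_3)\subset h_j(U_0(\varepsilon_4)).$$
The composition of the first two induces isomorphisms in intersection cohomology, with and without compact supports, by (I3). So does the composition of the last two, by topological invariance and the local conical structure of $\X_0$. Hence all three inclusions induce isomorphisms. Thus $\psi\I_\X$ and $\I_{\X_0}$ have isomorphic stalks and costalks at every point.

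In particular, on a dense Zariski open set $\Omega\subset\X_0$ the complex $\psi\I_\X$ is a local system of rank one in degree $0$. At a general point of a component of $\X_0$, this rank is the number of irreducible components of the Milnor fibre. That number is the multiplicity of the divisor of $s$ along the component, so the divisor is generically reduced. The constant section $1$ generates the local system, and (I1) gives $\psi\I_\X\cong\I_{\X_0}$. The monodromy fixes this section. It is therefore the identity on $\Omega$, and $T=1$ by (I1).

Let $i$ be the inclusion of $\X_0$. By the conditions in (I1), the complexes $i^*\I_\X[m+1]$ and $i^!\I_\X[m+1]$ have no perverse cohomology in degree $0$. This means that $\mathrm{can}$ is surjective and $\mathrm{var}$ is injective, as morphisms of shifted perverse sheaves. Their composition is $T-1=0$. Consequently $\phi\I_\X=0$ and $i^*\I_\X\cong\psi\I_\X\cong\I_{\X_0}$.

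Finally, since there are no vanishing cycles, the direct image under $s$ of the restriction of $\I_\X$ to a Milnor tube at $x$ is a constant complex on a disc. The stalk at $x$ of the Thom morphism is the Thom morphism of this constant complex at the center of the disc. It is thus an isomorphism.
\end{proof}

\begin{Cor}\label{Cor:cones}
Suppose in addition that all the fibres $\X_s$ are cones. Then $IH^*(\PP\X_s)\cong IH^*(\PP\X_0)$ for all small $s$.
\end{Cor}

\begin{proof}
The complement of $D\times\{0\}$ in $\X$ is a $\C^*$-bundle over the projectivized family. Hence the intersection complex of the latter has no vanishing cycles, and it restricts to the intersection complexes of the fibres. Apply proper base change.
\end{proof}

\section{Lefschetz determinants}\label{Sec:det}

\subsection{The two ends of a quasicone}

Throughout this section, $Y\subset\C^n$ is an irreducible algebraic quasicone of dimension $m=k+1$. Let $\overline Y\subset\PP^n\times\PP^{n-1}$ be the blow-up at $0$ of the projective closure of $Y$. The complement of $Y\setminus\{0\}$ in $\overline Y$ consists of two disjoint Cartier divisors: the exceptional divisor $E_0$, supported on $\PP C_0(Y)$, and the divisor at infinity $E_\infty$.

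Let $e_0,e_\infty\in H^2(\overline Y;\Z)$ be their classes. Then $e_\infty$ and $e_\infty-e_0$ are the hyperplane classes of $\PP^n$ and $\PP^{n-1}$. Writing $h$ for the hyperplane class on either divisor, we have
\begin{equation}\label{eq:classes}
e_0e_\infty=0,\qquad e_0|_{E_0}=-h,\qquad e_\infty|_{E_\infty}=h .
\end{equation}

\begin{Lem}\label{Lem:clean}
The divisors $E_0$ and $E_\infty$ are clean. In particular, the degrees of their supports are $\mult_0Y$ and $\deg Y$.
\end{Lem}

\begin{proof}
Let $\X^+$ and $\X^-$ be the closures in $\C\times\C^n$ of the sets $\{(s,z): s\ne0,\ z\in s^{\pm1}Y\}$. Their fibres over positive values of $s$ are dilations of $Y$, and they converge to the special fibre. By Corollary \ref{Cor:regular} and Proposition \ref{Prop:regular}, the divisor of $s$ on $\X^\pm$ is clean.

The group $\C^*$ acts on $\X^\pm$ by $\lambda(s,z)=(\lambda^{\pm1}s,\lambda z)$. The open set $\{z\ne0\}$ of $\X^+$ is a $\C^*$-bundle over $\overline Y\setminus E_0$, and that of $\X^-$ is a $\C^*$-bundle over $\overline Y\setminus E_\infty$. The divisor of $s$ is the pullback of $E_\infty$ in the first case and of $E_0$ in the second. Cleanness can be checked after pulling back to a $\C^*$-bundle.
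\end{proof}

Put $A^j=IH^j(Y\setminus\{0\})$.

\begin{Lem}\label{Lem:Gysin}
For $E=E_0$ and for $E=E_\infty$ there is an exact sequence
\begin{equation}\label{eq:Gysin}
\cdots\to IH^{j-2}(E)\xrightarrow{\ h\ }IH^j(E)\xrightarrow{\ \rho\ }A^j\xrightarrow{\ \partial\ }IH^{j-1}(E)\xrightarrow{\ h\ }\cdots
\end{equation}
The two maps $\partial_0$ and $\partial_\infty$ also fit into an exact sequence
\begin{equation}\label{eq:global}
IH^j(\overline Y)\to A^j\xrightarrow{(\partial_0,\partial_\infty)}IH^{j-1}(E_0)\oplus IH^{j-1}(E_\infty)\xrightarrow{g_0+g_\infty}IH^{j+1}(\overline Y).
\end{equation}
\end{Lem}

\begin{proof}
Let $i$ be the inclusion of $E$ in $\overline Y$, and let $u$ be the inclusion of $Y\setminus\{0\}$. Consider the triangle
$$i^!\I_{\overline Y}\to i^*\I_{\overline Y}\to i^*Ru_*\I_{Y\setminus\{0\}}\to .$$
By Lemma \ref{Lem:clean} and \eqref{eq:classes}, its first map is $\pm h\colon\I_E[-2]\to\I_E$. The cohomology of the third term is the direct limit of the intersection cohomology of the punctured neighborhoods of $E$.

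Let $f\colon C\to Y$ be a homeomorphism from a cone, with $f(0)=0$. The images of the sets $C\cap B_r\setminus\{0\}$ are cofinal among the punctured neighborhoods of $E_0$. The images of the sets $C\setminus\overline{B_r}$ are cofinal among those of $E_\infty$. Since $C\setminus\{0\}$ is the product of its link with a line, the restriction from $A^j$ to each of these images is an isomorphism. This gives \eqref{eq:Gysin}. The sequence \eqref{eq:global} is the sequence of cohomology with supports in $E_0\cup E_\infty$.
\end{proof}

The point of this lemma is that the same groups $A^j$, with the same torsion, occur at both ends.

Fix one end $E$, and let $0\le j\le k$. By hard Lefschetz and \eqref{eq:Gysin}, $\rho$ maps the primitive part of $IH^j(E)_\Q$ isomorphically onto $A^j_\Q$. Similarly, $\partial$ maps $A_\Q^{2k+1-j}$ isomorphically onto the kernel of $h$ in $IH^{2k-j}(E)_\Q$. This kernel is the isomorphic image of the primitive part under $h^{k-j}$. We obtain an isomorphism
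$$\Lambda_j=\partial^{-1}h^{k-j}\rho^{-1}\colon A^j_\Q\to A^{2k+1-j}_\Q .$$

\begin{Def}
The $j$-th \emph{Lefschetz determinant} $\delta_j(E)$ is the absolute value of the determinant of $\Lambda_j$ in bases of the lattices $A^j/\Tors$ and $A^{2k+1-j}/\Tors$. It equals $1$ if $A^j_\Q=0$. The \emph{defect} $\kappa(E)$ is the order of the torsion subgroup of the kernel of $h$ on $IH^*(E)$.
\end{Def}

\begin{Rem}\label{Rem:degree}
Since $Y$ is irreducible, $IH^0(E)=A^0=\Z$. So $E$ is irreducible, and $IH^{2k}(E)\cong\Z$ is generated by the class of a smooth point. The map $\partial\colon A^{2k+1}\to IH^{2k}(E)$ is an isomorphism. Hence $\delta_0(E)=\deg E$, that is,
$$\delta_0(E_0)=\mult_0Y,\qquad\delta_0(E_\infty)=\deg Y.$$
\end{Rem}

\subsection{The product formula}

\begin{Prop}\label{Prop:product}
For each end $E$ and each parity $\epsilon\in\Z/2$,
$$\kappa(E)\prod_{j\equiv\epsilon,\ j\le k}\delta_j(E)=\prod_{j\equiv\epsilon}|\Tors A^j| .$$
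\end{Prop}

\begin{proof}
Write $H^j=IH^j(E)$, let $K^j$ be the kernel of $h$ on $H^j$, and let $R^j=H^j/hH^{j-2}$. By \eqref{eq:Gysin} there are exact sequences
\begin{equation}\label{eq:short}
0\to R^j\to A^j\to K^{j-1}\to0 .
\end{equation}
The group $K^j$ is finite for $j<k$, and $R^j$ is finite for $j>k$. Let $H$, $K$, $R$ be the direct sums of the groups $H^j$, $K^j$, $R^j$ over $j\equiv\epsilon$.

If $G$ is a finitely generated abelian group and $b$ is a family in $G$ which is a basis of $G_\Q$, let $[G:b]$ be the index of the subgroup generated by $b$. This index is multiplicative in short exact sequences, when the family in the middle term is formed from a family in the subgroup and lifts of a family in the quotient.

For each $j\le k$ with $j\equiv\epsilon$, choose a family $p_j$ in $H^j$ which is a basis of the rational primitive part. After multiplying it by an integer, we may assume that $q_j=h^{k-j}p_j$ lies in $K^{2k-j}$. Let $p$ and $q$ be the unions of the families $p_j$ and $q_j$. Let $b$ consist of all $h^ap_j$ with $0\le a\le k-j$, and let $b'$ consist of those with $a\ge1$. By the Lefschetz decomposition, $b$ and $b'$ are rational bases of $H$ and $hH$. The exact sequences
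$$0\to K\to H\xrightarrow{h}hH\to0,\qquad0\to hH\to H\to R\to0$$
give $[K:q]\,[hH:b']=[H:b]=[hH:b']\,[R:p]$. Thus $[K:q]=[R:p]$, or
\begin{equation}\label{eq:index}
\prod_{j\le k}\frac{[K^{2k-j}:q_j]}{[R^j:p_j]}=\frac{\prod_{j>k}|R^j|}{\prod_{j<k}|K^j|}.
\end{equation}
Here and below all products are over $j\equiv\epsilon$.

Lift $q_j$ to a family $c_j$ in $A^{2k+1-j}$. Then $\Lambda_j$ maps $\rho p_j$ to $c_j$. By \eqref{eq:short},
$$[A^j:\rho p_j]=[R^j:p_j]\,|K^{j-1}|,\qquad
\frac{[A^{2k+1-j}:c_j]}{|\Tors A^{2k+1-j}|}=\frac{[K^{2k-j}:q_j]}{|\Tors K^{2k-j}|}.$$
The index of a family in $G/\Tors G$ is $[G:b]/|\Tors G|$. Therefore
$$\delta_j(E)=\frac{[K^{2k-j}:q_j]}{[R^j:p_j]}\cdot\frac{|\Tors A^j|}{|\Tors K^{2k-j}|\;|K^{j-1}|}.$$
Multiply these equalities and use \eqref{eq:index}. For $j>k$, the sequence \eqref{eq:short} gives $|R^j|=|\Tors A^j|/|\Tors K^{j-1}|$. The result is
$$\prod_{j\le k}\delta_j(E)=\prod_j\frac{|\Tors A^j|}{|\Tors K^j|\;|\Tors K^{j-1}|}.$$
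Every degree occurs exactly once in the denominators, so their product is $\kappa(E)$.
\end{proof}

\begin{Rem}
The quotient of the two formulas does not involve $\kappa(E)$. It is a form of the known formula for the Reidemeister torsion of a circle bundle (compare \cite{LST}). We need the two parities separately, because the inequalities below go in the same direction for even and for odd $j$.
\end{Rem}

\subsection{Monotonicity}

\begin{Prop}\label{Prop:monotone}
We have $\delta_j(E_\infty)\ge\delta_j(E_0)$ for $0\le j\le k$.
\end{Prop}

\begin{proof}
In this proof all coefficients are rational or real, and $*$ stands for $0$ or $\infty$.

Since $E_*$ is a generically reduced Cartier divisor, both $\overline Y$ and $E_*$ are smooth at a general point of $E_*$. The restriction to $E_*$ of the intersection Hodge module of $\overline Y$ is, up to shift, a mixed Hodge module \cite{Sa2}. By cleanness its underlying perverse sheaf is the intersection complex of $E_*$, which is simple. It is thus the intersection Hodge module of $E_*$. So the restriction $IH^j(\overline Y)\to IH^j(E_*)$ is a morphism of Hodge structures.

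In the same way, the pairing on $\I_{\overline Y}$ and the Thom isomorphism induce a pairing on $\I_{E_*}$. It is the usual one at a general point, hence everywhere by (I1). Consequently the Gysin maps of \eqref{eq:global} satisfy
\begin{equation}\label{eq:projection}
g_*(x|_{E_*})=e_*x,\qquad(g_*v)|_{E_*}=e_*v,\qquad\int_{\overline Y}x\cdot g_*v=\int_{E_*}x|_{E_*}\cdot v,
\end{equation}
and $g_*v$ restricts to zero on the complement of $E_*$.

Let $P\subset IH^j(\overline Y)$ be the space of classes whose restrictions to $E_0$ and $E_\infty$ are both primitive. It is a Hodge substructure. We claim that $P\to A^j$ is an isomorphism. The maps $\partial_*$ vanish on $A^j$, since $h$ is injective in degree $j-1<k$. Hence every class in $A^j$ extends to $\overline Y$, and the extension is unique up to a class $g_0v_0+g_\infty v_\infty$. Adding such a class changes the two restrictions by $-hv_0$ and $hv_\infty$. By the Lefschetz decomposition, exactly one pair $(v_0,v_\infty)$ makes them both primitive. This proves the claim.

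We identify $P$ with $A^j$. By the claim, $P$ restricts isomorphically onto the primitive part of $IH^j(E_*)$. Define two bilinear forms on $P$ by
$$Q_*(x,y)=\int_{E_*}x|_{E_*}\cdot h^{k-j}\,y|_{E_*}.$$
By (I2) for $E_*$, the form $G_*(x,y)=\epsilon_jQ_*(x,Wy)$ is symmetric and positive definite. The operator $W$ is the Weil operator of $P$, the same for both ends.

For a rational number $0<\tau<1$, the class
$$\omega=e_\infty-\tau e_0=(1-\tau)e_\infty+\tau(e_\infty-e_0)$$
is ample on $\overline Y$. By \eqref{eq:classes} and \eqref{eq:projection}, for $y\in P$ and $a\ge1$,
$$\omega^ay=g_\infty(h^{a-1}y|_{E_\infty})-\tau^a\,g_0(h^{a-1}y|_{E_0}).$$
For $a=k+2-j$ the right-hand side vanishes. As $\dim\overline Y=k+1$, all classes in $P$ are primitive for $\omega$. For $a=k+1-j$ we get
$$\int_{\overline Y}x\cdot\omega^{k+1-j}y=Q_\infty(x,y)-\tau^{k+1-j}Q_0(x,y).$$
By (I2) for $\overline Y$, the form $G_\infty-\tau^{k+1-j}G_0$ is positive definite. Letting $\tau\to1$, we obtain $G_\infty\ge G_0>0$. Hence, in any basis of $P$,
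\begin{equation}\label{eq:det}
|\det Q_\infty|\ge|\det Q_0|>0 .
\end{equation}

It remains to relate $Q_*$ to $\Lambda_j$. For $c\in A^{2k+1-j}$ we have $g_0\partial_0c+g_\infty\partial_\infty c=0$ by \eqref{eq:global}. So we may define a pairing of $P$ with $A^{2k+1-j}$ by either of the expressions
$$\langle x,c\rangle=\int_{E_\infty}x|_{E_\infty}\cdot\partial_\infty c=-\int_{E_0}x|_{E_0}\cdot\partial_0c .$$
At each end $Q_*(x,y)=\pm\langle x,\Lambda_jy\rangle$, where $\Lambda_j$ is the isomorphism attached to that end. Thus $\delta_j(E_\infty)/\delta_j(E_0)=|\det Q_\infty|/|\det Q_0|$, and \eqref{eq:det} completes the proof.
\end{proof}

\section{Main Theorem}\label{Sec:main}

\begin{Thm}\label{Thm:cone}
Let $Y\subset\C^n$ be an irreducible algebraic quasicone. Then
\begin{equation}\label{eq:bound}
1\le\frac{\deg Y}{\mult_0Y}\le\frac{\kappa(E_0)}{\kappa(E_\infty)}=\prod_{j\ {\rm odd},\ j\le k}\frac{\delta_j(E_\infty)}{\delta_j(E_0)} .
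\end{equation}
If $\PP C_0(Y)$ is admissible, then $Y$ is a cone.
\end{Thm}

\begin{proof}
The right-hand side in Proposition \ref{Prop:product} is the same for the two ends. So $\kappa(E_0)/\kappa(E_\infty)$ equals the product of the ratios $\delta_j(E_\infty)/\delta_j(E_0)$ over odd $j$, and also their product over even $j$. Each ratio is at least $1$ by Proposition \ref{Prop:monotone}, and the ratio for $j=0$ is $\deg Y/\mult_0Y$ by Remark \ref{Rem:degree}. This proves \eqref{eq:bound}.

If $IH^*(E_0)$ is torsion free, then $\kappa(E_0)=1$. If $IH^j(E_0)_\Q=0$ for all odd $j$, then $A^j_\Q=0$ for odd $j\le k$, and the product in \eqref{eq:bound} equals $1$. In both cases $\deg Y=\mult_0Y$. Thus $\Theta(Y,r)$ is constant and $Y$ is a cone.
\end{proof}

\begin{Thm}\label{Thm:main}
Let $X$ be a uniformly trivial family of germs, for example a bi-Lipschitz trivial one. Suppose that, for all small $t\ne0$, every irreducible component of $\PP C_0(X_t)$ is admissible. Then $X$ is equimultiple.
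\end{Thm}

\begin{proof}
For small $t\ne0$ the multiplicity $\mult_0X_t$ has a constant value $\nu\le\mult_0X_0$. Suppose that $\nu<\mult_0X_0$. We construct a quasicone that contradicts Theorem \ref{Thm:cone}. Subsequences are taken without further mention.

\smallskip
\emph{Step 1: the limit of the tangent cones.} Consider the normal cone of $X$ along $D\times\{0\}$, as an analytic subset of $D\times\C^n$. Its fibre over a small $t\ne0$ is $C_0(X_t)$. After a base change $t=s^l$, we may assume that its irreducible components $\X^1,\dots,\X^d$ dominating the disc have irreducible fibres for small $s\ne0$. The cones $\X^a_s$ are then the components of $C_0(X_{s^l})$. Choose nonzero $s_j\to0$ and put $t_j=s_j^l$. Then
\begin{equation}\label{eq:limit}
C_0(X_{t_j})\to\X_0^1\cup\dots\cup\X_0^d .
\end{equation}

Rescaling $f_t$ at the origin and applying Lemma \ref{Lem:compact}, we get an $\eta$-quasisymmetric homeomorphism $C_0(X_0)\to C_0(X_t)$ fixing the origin. By Remark \ref{Rem:components}, we may assume that, for each $a$, all the cones $\X^a_{s_j}$ are images of the same component of $C_0(X_0)$. By Corollary \ref{Cor:regular} they converge regularly to $\X^a_0$. Hence $\X^a_0$ is irreducible, and $\PP\X^a_0$ is admissible by Corollary \ref{Cor:cones}.

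\smallskip
\emph{Step 2: an intermediate scale.} The cycles $X_{t_j}$ converge to $X_0$. So for each small $r$, the density $\Theta(X_{t_j},r)$ tends to $\Theta(X_0,r)\ge\nu+1$. For fixed $j$ it tends to $\nu$ as $r\to0$. Hence there are $r_j\to0$ such that $\Theta(X_{t_j},r_j)=\nu+\frac12$.

The cycles $Z_j=r_j^{-1}X_{t_j}$ have uniformly bounded density on balls whose radii tend to infinity. They converge to an effective algebraic cycle $Z$ with $\Theta(Z,1)=\nu+\frac12$. This is not an integer, so the support $Y$ of $Z$ is not a cone. Also $\nu\le\mult_0Z\le\nu+\frac12$, so that $\mult_0Z=\nu$. Lemma \ref{Lem:tangent} and \eqref{eq:limit} now give
$$C_0(Y)=\X_0^1\cup\dots\cup\X_0^d .$$

\smallskip
\emph{Step 3: $Y$ is a quasicone.} Choose $x_j\in N$ with $|f_{t_j}(x_j)|=r_j$, and put $\sigma_j=|x_j|$. The set $f_{t_j}(N)$ contains a point of norm $\delta/2$. Quasisymmetry of $f_{t_j}^{-1}$ gives $\sigma_j\le\eta'(2r_j/\delta)\operatorname{diam}N$, so $\sigma_j\to0$. The maps
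$$\sigma_j^{-1}N\to r_j^{-1}f_{t_j}(N),\qquad x\mapsto r_j^{-1}f_{t_j}(\sigma_jx),$$
satisfy the hypotheses of Lemma \ref{Lem:compact}. Their domains converge to $C_0(X_0)$ and their images converge to $Y$. Thus $Y$ is a quasicone.

\smallskip
Let $Y'$ be an irreducible component of $Y$. It is a quasicone by Remark \ref{Rem:components}. Its tangent cone is irreducible by Remark \ref{Rem:degree}, so it is one of the cones $\X^a_0$ by Step 2. By Step 1 and Theorem \ref{Thm:cone}, $Y'$ is a cone. Hence $Y$ is a cone, which contradicts Step 2.
\end{proof}

\section{Examples and complements}\label{Sec:examples}

\begin{Exam}
The following irreducible projective varieties are admissible, in any projective embedding.
\begin{enumerate}
\item Varieties whose normalization is smooth and has torsion free cohomology. The normalization may be, for instance, a complete intersection, a product of curves, an abelian variety or a simply connected surface.
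\item Images of smooth projective varieties with vanishing odd Betti numbers under generically finite morphisms. This follows from the decomposition theorem \cite{BBD}. Toric, Schubert and generic determinantal varieties are of this kind, and their singular loci can have arbitrarily large dimension.
\end{enumerate}
\end{Exam}

\begin{Rem}
The second condition in Definition \ref{Def:admissible} can be checked on the special fibre. For an irreducible cone $C$, it says that $IH^j(C\setminus\{0\})_\Q=0$ for odd $j\le k$. This is a topological property, and $C_0(X_t)$ is homeomorphic to $C_0(X_0)$.
\end{Rem}

\begin{Cor}
Let $V\subset\C^n$ be a cone and $v\in V\setminus\{0\}$. Suppose that there is a bi-Lipschitz homeomorphism of $V$ onto a product $S\times\C$, with $S\subset\C^n$, which maps the line $\C v$ into a line $\{p\}\times\C$. If the components of the projectivized tangent cone of $V$ at $v$ are admissible, then $V+\C v=V$.
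\end{Cor}

\begin{proof}
Conjugating the translations of $S\times\C$, we obtain uniformly bi-Lipschitz homeomorphisms of $V$ taking $0$ to $tv$. Hence the family $X_t=V-tv$ is uniformly trivial. For $t\ne0$, the cone $C_0(X_t)$ is the tangent cone of $V$ at $v$. Theorem \ref{Thm:main} gives $\mult_vV=\mult_0V=\deg V$. Thus $V$ is also a cone with vertex $v$, and it is invariant under translations along $\C v$.
\end{proof}

\begin{Exam}
Let $Y$ be the cone over $E=\PP^1\times\PP^1$ embedded by $\mathcal O(a,b)$, with $a$ and $b$ coprime. Then $A^j=\Z$ for $j=0,2,3,5$, and the other groups vanish. The primitive class $(a,-b)$ generates the kernel of $h$ on $H^2(E)$, and it maps to $\pm2ab$ times a generator of $A^2$. So $\delta_0=2ab$ and $\delta_2=1/(2ab)$.

Cones of this kind give the examples of \cite{BFSV}. For a pair of such cones, an increase of $\delta_0$ is compensated by a decrease of $\delta_2$. Proposition \ref{Prop:monotone} shows that this compensation cannot occur between the two ends of a quasicone.
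\end{Exam}

\begin{Exam}
Rational cohomology alone does not suffice for Theorem \ref{Thm:cone}. Let $Y\subset\C^5$ be the complement of a smooth hyperplane section in the Veronese surface, with the origin placed at a point of $Y$. Both $E_0$ and $E_\infty$ are smooth rational curves, of degrees $1$ and $4$. The set $Y\setminus\{0\}$ and its two ends all have the rational cohomology of a $3$-sphere, and the restriction maps are rational isomorphisms. Nevertheless $Y$ is not a cone. The ends differ in torsion: the link at the origin is a sphere, while the link at infinity has fundamental group $\Z/4$.
\end{Exam}

\begin{Rem}
We do not know whether admissibility can be omitted from Theorem \ref{Thm:main}. By \eqref{eq:bound}, it would be enough to prove that $\kappa(E_0)\le\kappa(E_\infty)$ for every irreducible algebraic quasicone.
\end{Rem}

\end{document}
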